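# Flat steady states in stellar dynamics: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rein's theorem that the flat Vlasov–Poisson system has compactly supported steady states which minimize an energy–Casimir functional. The proof includes compactness of minimizing sequences, the Euler–Lagrange equation and Rein's bound on the support, under weaker hypotheses. It rests on one inequality, obtained by dilating the velocities, and one average over circles. It needs no splitting estimate, concentration argument, reduced functional or rearrangement. We then remove the symmetry assumption by cutting along straight lines, which replaces concentration–compactness by an explicit estimate.

## 1. Introduction

### The theorem

Let $x,v\in\mathbb R^2$. For $f=f(x,v)\ge0$ and $\sigma=\sigma(x)$ put

$$\rho_f=\int f\,dv,\qquad m(f)=\iint f,\qquad K(f)=\frac12\iint|v|^2f,\qquad \mathcal C(f)=\iint Q(f),$$

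$$U_\sigma(x)=-\int\frac{\sigma(y)}{|x-y|}\,dy,\qquad W(\sigma)=-\frac12\int\sigma U_\sigma .$$

We write $U_f$ and $W(f)$ for $U_{\rho_f}$ and $W(\rho_f)$, so that $-W$ is the potential energy. The energy–Casimir functional is

$$\mathcal D=K+\mathcal C-W .$$

Our only hypothesis is

**(H)** $Q\in C^1([0,\infty))$ is strictly convex, $\displaystyle\lim_{s\to0}Q(s)/s^2=0$, and $\displaystyle\lim_{s\to\infty}Q(s)/s^2=\infty$.

Then $Q(0)=0$, $Q\geq0$, and $Q'$ is an increasing bijection of $[0,\infty)$. Let $q$ be the inverse of $Q'$, extended by $0$ to negative arguments.

Let $X$ be the convex set of all $f\ge0$ with $m(f)+K(f)+\mathcal C(f)<\infty$ that are axially symmetric, meaning $f(Ax,Av)=f(x,v)$ for $A\in SO(2)$. Fix $M>0$ and set

$$d=\inf\{\mathcal D(f): f\in X,\ m(f)=M\}.$$

Minimizers and minimizing sequences refer to this problem. We abbreviate $\rho_n=\rho_{f_n}$ and $U_0=U_{f_0}$.

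**Theorem 1.** *Assume* (H). *Then $-\infty<d<0$, and the following hold.*

**(a)** *Every minimizing sequence has a subsequence $(f_n)$ that converges weakly in $L^2(\mathbb R^4)$ to a minimizer $f_0$, with $W(\rho_n-\rho_0)\to0$. If $Q(s)\ge cs^p$ for large $s$, where $c>0$ and $p>2$, then also $f_n\rightharpoonup f_0$ in $L^p(\mathbb R^4)$.*

**(b)** *Every minimizer satisfies $f_0=q(E_0-E)$ a.e., where $E=\frac12|v|^2+U_0(x)$ and*

$$E_0=\frac{2d-\mathcal C(f_0)}M=\frac1M\iint\big(Q'(f_0)+E\big)f_0<0 .$$

**(c)** *There is a constant $\Gamma$ such that every minimizer satisfies*

$$\int_{|x|>R}\rho_0|U_0|\le\frac{\Gamma}{\sqrt R}\int_{|x|>R}\rho_0\qquad\text{for all }R>0. \tag{1}$$

*For any such $\Gamma$, every minimizer is supported in $\{|x|\le (M\Gamma/(2d))^2\}\times\mathbb R^2$.*

### Relation to Rein's statement

Theorem 1 contains Theorems 1 and 2 of Rein [1].

His conditions (Q1) and (Q2) bound $Q\ge0$ below by a multiple of $s^{1+1/\mu_1}$ for large $s$, and above by a multiple of $s^{1+1/\mu_2}$ for small $s$, where $0<\mu_i<1$. Together with his convexity condition (Q4), they imply (H), and (a) applies with $p=1+1/\mu_1$. His scaling condition (Q3) and his condition (Q5) on $Q''$ are not needed.

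His support radius is $R_M=\big(2MC_M/(C_\alpha d)\big)^2$, with constants defined in the proof of his Lemma 6. There $C_M$ is a constant for which (1) holds, and $C_\alpha<0$ satisfies

$$(1-t)^{1+\alpha}+t^{1+\alpha}-1\le C_\alpha t(1-t)\qquad(0\le t\le1)$$

for a certain $\alpha>0$. Taking $t=\frac12$ shows that $|C_\alpha|<4$. Hence (c) with $\Gamma=C_M$ gives a radius smaller than $R_M$.

The regularity theorem in [1, §6] is a separate result with an additional hypothesis, and we do not revisit it.

### Previous proofs

Rein [1] proves existence through eight lemmas. They involve the Hardy–Littlewood–Sobolev inequality, a three-parameter scaling, an elliptic integral, a splitting estimate, a concentration argument and the Fréchet–Kolmogorov criterion. He then derives the Euler–Lagrange equation by a second-order expansion of the Casimir functional.

The best later proof I know is that of Fiřt and Rein [2], who remove the symmetry, (Q3) and (Q5). They reduce the problem by Legendre transforms to a functional of $\rho$, exclude vanishing, exclude dichotomy by a three-part splitting, and lift the minimizer back to phase space.

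Moreno [3] treats the problem with an external potential by the same reduction and the Riesz rearrangement inequality. This gives compactness of rearranged minimizing sequences. For pure powers, Carrillo, Hoffmann, Mainini and Volzone [4] solve the reduced problem by invoking Lions's concentration–compactness theorem [5].

### What is new

1. **One inequality does most of the work.** Dilating only the velocities gives inequality (5) below, which holds for *every* mass. It shows in one line that a weak limit loses no mass. It also removes the mass constraint, so the Euler–Lagrange equation follows by differentiating a quadratic polynomial. The multiplier comes out explicit and negative, and this gives the support bound.
2. **Compactness does not require concentration of mass.** In the symmetric class the potentials converge pointwise and are dominated. The potential energy therefore converges before anything is known about the mass of the limit.
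3. **Without symmetry, tightness is an explicit inequality** (Theorem 2). Vanishing and dichotomy are not treated separately.

In addition, (H) is weaker than the power-type conditions of [1] and [2].

Several ingredients are borrowed. The bounds in Lemma 1 are of a standard kind. The velocity dilation is a special case of the scalings in [1], though it is used differently here. Lemma 3 is a radial decay estimate in the spirit of Strauss [6], and an integrated form of it is proved in [1] with elliptic integrals. Recovering the mass after passing to the limit is a classical device [7], also used in [3]. For pure powers, an equivalent formula for $E_0$ appears in [4]. Integrating over cuts to cancel the Coulomb kernel is an idea I take from Frank, Killip and Nam [8], who used it to prove nonexistence in the liquid drop model.

The proofs use only the inequalities of Hölder and Young, the basic theorems of integration theory, and textbook facts about weak convergence.

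## 2. Three lemmas

The letter $c$ denotes positive constants that depend at most on $Q$ and $M$.

**Lemma 1 (bounds).** *If $f\in X$, then $\rho_f\in L^1\cap L^{3/2}$. We have $-\infty<d<0$. On the set $\{f\in X: m(f)=M,\ \mathcal D(f)\le0\}$, the quantities $K(f)$, $\mathcal C(f)$, $\|f\|_2$ and $\|\rho_f\|_p$, $1\le p\le\frac32$, are bounded.*

*Proof.* By (H), for each $\varepsilon>0$ there is $c_\varepsilon$ with $s^2\le\varepsilon Q(s)+c_\varepsilon s$. Hence

$$\|f\|_2^2\le\varepsilon\,\mathcal C(f)+c_\varepsilon m(f). \tag{2}$$

Put $a=(\int f^2dv)^{1/2}$ and $b=\int|v|^2f\,dv$. Splitting the $v$-integral at $|v|=r$ gives $\rho_f\le\sqrt\pi\,ra+b/r^2$. The choice $r^3=b/a$ yields $\rho_f^{3/2}\le c\,a\,b^{1/2}$, so

$$\int\rho_f^{3/2}\le c\,\|f\|_2\,K(f)^{1/2}. \tag{3}$$

The function $1_{|x|<\delta}/|x|$ has $L^{3/2}$ norm $c\delta^{1/3}$. So for $\sigma,\tau\in L^1\cap L^{3/2}$, Young's convolution inequality gives

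$$\iint_{|x-y|<\delta}\frac{|\tau(x)\sigma(y)|}{|x-y|}\le c\,\delta^{1/3}\|\tau\|_{3/2}\|\sigma\|_{3/2}. \tag{4}$$

The region $|x-y|\ge\delta$ contributes at most $\|\tau\|_1\|\sigma\|_1/\delta$. In particular, $U_\sigma$ is finite a.e., and all interaction integrals below converge absolutely.

Let $m(f)=M$ and take $\delta=\|\rho_f\|_{3/2}^{-3/2}$. By (3), and by (2) with $\varepsilon$ small,

$$W(f)\le c\int\rho_f^{3/2}\le\tfrac12K(f)+c\|f\|_2^2\le\tfrac12\big(K(f)+\mathcal C(f)\big)+c .$$

Thus $\mathcal D(f)\ge\frac12(K(f)+\mathcal C(f))-c$. Together with (2) and (3), this proves $d>-\infty$ and the stated bounds.

Finally, let $f=s$ on $\{|x|<1/(\pi s),\ |v|^2<Ms\}$ and $f=0$ elsewhere. Then $m(f)=M$, $\mathcal C(f)=MQ(s)/s$ and $K(f)=M^2s/4$. All distances in the support of $\rho_f$ are at most $2/(\pi s)$, so $W(f)\ge\pi M^2s/4$. Therefore

$$\mathcal D(f)\le Ms\Big(\frac{Q(s)}{s^2}-\frac{(\pi-1)M}4\Big),$$

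which is negative for small $s$. ∎

**Lemma 2 (velocity dilation).** *Let $f\in X$ have mass $\theta M$, with any $\theta\ge0$. Then*

$$\theta\,\mathcal C(f)+K(f)-W(f)\ge\theta^2d. \tag{5}$$

*In particular, $\mathcal D(f)\ge\theta^2d$ if $\theta\le1$.*

*Proof.* The case $\theta=0$ is trivial. Otherwise let $\tilde f(x,v)=f(x,\sqrt\theta\,v)$. Passing from $f$ to $\tilde f$ divides $\rho_f$ and $\mathcal C$ by $\theta$, and divides $K$ and $W$ by $\theta^2$. So $\tilde f\in X$ has mass $M$, and (5) is the inequality $\mathcal D(\tilde f)\ge d$. ∎

**Lemma 3 (average over circles).** *For each $x\ne0$ there is $k_x\in L^4(\mathbb R^2)$, with $\|k_x\|_4\le c|x|^{-1/2}$, such that $U_\sigma(x)=-\int k_x\sigma$ for all radial $\sigma\in L^{4/3}(\mathbb R^2)$. In particular,*

$$|U_\sigma(x)|\le c\,|x|^{-1/2}\|\sigma\|_{4/3}. \tag{6}$$

*Proof.* Let $k_x(y)$ be the average of $1/|x-Ay|$ over $A\in SO(2)$. If $|x|=r$, $|y|=s$ and the angle between $x$ and $y$ is $\varphi$, then

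$$|x-y|\ge|r-s|\qquad\text{and}\qquad|x-y|\ge\max(r,s)\,|\sin\varphi| .$$

Take the geometric mean of these bounds with weights $\frac15$ and $\frac45$. Since $|\sin\varphi|^{-4/5}$ is integrable, $k_x(y)\le c\,|r-s|^{-1/5}\max(r,s)^{-4/5}$. Substituting $s=rt$ gives

$$\|k_x\|_4^4\le \frac c{r^2}\int_0^\infty\frac{t\,dt}{|1-t|^{4/5}\max(1,t)^{16/5}},$$

and the last integral is finite. The formula for $U_\sigma$ follows from the rotation invariance of $\sigma$ and Fubini's theorem. ∎

## 3. Proof of Theorem 1

### Part (a)

*Step 1: the weak limit.* By Lemma 1, a minimizing sequence has a subsequence with $f_n\rightharpoonup f_0$ in $L^2$. The limit is nonnegative and symmetric. If $Q(s)\geq cs^p$ for large $s$, then $(f_n)$ is bounded in $L^p$ and so converges weakly there too.

On the nonnegative functions in $L^2$, the functionals $m$, $K$ and $\mathcal C$ are convex and, by Fatou's lemma, lower semicontinuous. Hence they are weakly lower semicontinuous. Thus $f_0\in X$, and $m(f_0)=\theta M$ with $0\le\theta\le1$.

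Put $\sigma_n=\rho_n-\rho_0$. For $\psi\in C_c(\mathbb R^2)$, the bound on $K$ gives

$$\Big|\int\psi\,\sigma_n\Big|\le\Big|\iint_{|v|<r}\psi(x)(f_n-f_0)\Big|+\frac{c\|\psi\|_\infty}{r^2}.$$

Let $n\to\infty$ and then $r\to\infty$. Since $(\sigma_n)$ is bounded in $L^1\cap L^{3/2}$, we get $\sigma_n\rightharpoonup0$ in $L^{4/3}$ and in $L^{3/2}$.

*Step 2: the potential energy.* By Lemma 3, for every $x\neq0$ we have $U_{\sigma_n}(x)\to0$ and $|U_{\sigma_n}(x)|\le c|x|^{-1/2}$. By dominated convergence, $U_{\sigma_n}\to0$ in $L^3(B_R)$ for every disc $B_R=\{|x|<R\}$. For $\tau_n=\rho_n\pm\rho_0$,

$$\Big|\int\tau_nU_{\sigma_n}\Big|\le\|\tau_n\|_{3/2}\|U_{\sigma_n}\|_{L^3(B_R)}+cR^{-1/2}\|\tau_n\|_1 .$$

Letting $n\to\infty$ and then $R\to\infty$ shows that the left side tends to $0$. The two choices of sign give

$$W(\rho_n)\to W(\rho_0)\qquad\text{and}\qquad W(\rho_n-\rho_0)\to0. \tag{7}$$

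*Step 3: no mass is lost.* Lemma 2, lower semicontinuity and (7) give

$$\theta^2d\le\mathcal D(f_0)\le d<0 .$$

Hence $\theta=1$, and $f_0$ is a minimizer. ∎

### Part (b)

Let $f_0$ be any minimizer, and define $E_0=(2d-\mathcal C(f_0))/M$. Then $E_0\le 2d/M<0$.

Take $g\in X$ of arbitrary mass. For $0\le t\le1$, the function $f_t=(1-t)f_0+tg\in X$ has mass $(1+\lambda t)M$, where $\lambda=(m(g)-M)/M$. By (5) and the convexity of $\mathcal C$,

$$(1+\lambda t)\big[(1-t)\,\mathcal C(f_0)+t\,\mathcal C(g)\big]+K(f_t)-W(f_t)-(1+\lambda t)^2d\ \ge\ 0 .$$

The left side is a quadratic polynomial in $t$ that vanishes at $t=0$. Its derivative there is therefore nonnegative:

$$\mathcal C(g)-\mathcal C(f_0)+\iint E\,(g-f_0)-\lambda\big(2d-\mathcal C(f_0)\big)\ge0 .$$

By the definitions of $\lambda$ and $E_0$, this says

$$\Delta(g):=\iint\big[Q(g)-Q(f_0)+(E-E_0)(g-f_0)\big]\ge0\qquad\text{for all }g\in X. \tag{8}$$

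Wherever $E$ is finite, the strictly convex function $s\mapsto Q(s)+(E-E_0)s$ on $[0,\infty)$ has the unique minimum point $f_*=q(E_0-E)$. Let

$$S_j=\{(x,v):|x|+|v|+|U_0(x)|\le j\},$$

and take $g=f_*$ on $S_j$ and $g=f_0$ elsewhere. Then $g\in X$, because $S_j$ is bounded, $f_*\le q(j)$ on $S_j$, and both $S_j$ and $f_*$ are symmetric.

For this $g$, the integrand in (8) is nonpositive, and it is negative wherever $g\ne f_0$. So $f_0=f_*$ a.e. on each $S_j$, and hence a.e. on $\mathbb R^4$.

In particular, $(Q'(f_0)+E)f_0=E_0f_0$ a.e. Integrating gives the second formula for $E_0$. ∎

### Part (c)

By (6) and Lemma 1, $|U_0(x)|\le c|x|^{-1/2}$ for all minimizers. This gives (1).

By (b), $|U_0|\ge|E_0|\ge2|d|/M$ a.e. on $\{\rho_0>0\}$. So for any $\Gamma$ as in (1),

$$\Big(\frac{2|d|}M-\frac\Gamma{\sqrt R}\Big)\int_{|x|>R}\rho_0\le0 .$$

The first factor is positive when $R>(M\Gamma/(2d))^2$, and then the integral vanishes. ∎

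**Remark (stability).** The conditional stability statement of [1, §5] follows as it does there. For $f\in X$ of mass $M$, expanding $W$ gives

$$\mathcal D(f)-d=\Delta(f)-W(\rho_f-\rho_0),$$

and $\Delta(f)\ge0$ by (8). Suppose the minimizer is unique. By (a), a sequence in $X$ of mass $M$ is then minimizing if and only if $\Delta(f_n)+|W(\rho_n-\rho_0)|\to0$. So $f_0$ is stable, as measured by this quantity, under any evolution in $X$ that has mass $M$ and conserves $\mathcal D$.

## 4. Removing the symmetry

In this section we drop the symmetry requirement from the definitions of $X$ and $d$. Lemmas 1 and 2, Steps 1 and 3, and the proof of (b) remain valid: they mention symmetry only to check membership in $X$. It remains to replace Step 2.

Call $a\in\mathbb R^2$ a *median* of $f$ if each of the lines $x_1=a_1$ and $x_2=a_2$ bisects the mass of $\rho_f$. A median exists by continuity.

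**Theorem 2.** *Assume* (H), *and no symmetry. If $f\in X$ has mass $M$ and median $a$, then for every $L>0$*

$$\int_{x\notin a+[-L,L]^2}\rho_f\ \le\ \frac{4M}{|d|}\Big(\mathcal D(f)-d+\frac{M^2}{2L}\Big). \tag{9}$$

*Part* (a) *of Theorem 1 holds once each $f_n$ is translated in $x$ to have median $0$. Part* (b) *holds unchanged.*

This recovers the existence and compactness result of [2] for the energy–Casimir functional. I have not seen the estimate (9) in the literature.

*Proof of* (9). Put $\varepsilon=\mathcal D(f)-d$ and $\eta=(\varepsilon+M^2/(2L))/|d|$. We may assume $\eta<\frac12$, since (9) is trivial otherwise.

Fix $i\in\{1,2\}$. Cut $f$ along the line $x_i=t$ into $f^-=1_{x_i<t}f$ and $f^+=1_{x_i>t}f$. Write their masses as $\theta(t)M$ and $(1-\theta(t))M$. Then

$$\mathcal D(f)=\mathcal D(f^-)+\mathcal D(f^+)-I(t),\qquad I(t)=\iint_{x_i<t<y_i}\frac{\rho_f(x)\rho_f(y)}{|x-y|}\,dx\,dy .$$

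By Lemma 2, $\mathcal D(f^-)+\mathcal D(f^+)\ge(\theta^2+(1-\theta)^2)d$. Hence

$$I(t)\ge2|d|\,\theta(t)(1-\theta(t))-\varepsilon. \tag{10}$$

On the other hand, the values of $t$ for which the cut separates $x$ from $y$ form an interval of length at most $|x-y|$. Integrating in $t$ therefore cancels the kernel:

$$\int_{\mathbb R}I(t)\,dt\le\iint_{x_i<y_i}\rho_f(x)\rho_f(y)\,dx\,dy=\frac{M^2}2. \tag{11}$$

The set $J=\{t:\eta\le\theta(t)\le1-\eta\}$ is an interval containing $a_i$. On $J$ we have $2\theta(1-\theta)\ge\eta$, so (10) gives $I\ge M^2/(2L)$ there. By (11), $J$ has length at most $L$.

Hence the mass in $\{|x_i-a_i|>L\}$ is at most the mass in $\{x_i\notin J\}$, which is $2\eta M$. Adding over $i=1,2$ gives (9).

*Proof of compactness.* Let $(f_n)$ be a minimizing sequence with medians $0$, and take $f_0$, $\sigma_n$ and $\tau_n$ as in Section 3. We deduce (7) from (9) by the usual truncation of the kernel, as in [2]. For $\delta>0$ let

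$$h_n(x)=\int_{|x-y|\ge\delta}\frac{\sigma_n(y)}{|x-y|}\,dy .$$

The truncated kernel lies in $L^3$ and $\sigma_n\rightharpoonup0$ in $L^{3/2}$, so $h_n\to0$ pointwise. Also $|h_n|\le2M/\delta$. Thus $h_n\to0$ in $L^3([-L,L]^2)$ for every $L$. By (4),

$$\Big|\int\tau_nU_{\sigma_n}\Big|\le c\,\delta^{1/3}+c\,\|h_n\|_{L^3([-L,L]^2)}+\frac{2M}\delta\int_{x\notin[-L,L]^2}(\rho_n+\rho_0).$$

Let $n\to\infty$, then $L\to\infty$ using (9) and $\rho_0\in L^1$, and finally $\delta\to0$. This gives (7), and Step 3 completes the proof. ∎
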